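\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The perimeter of inner parallel bodies]{A pointwise proof of the bound for the perimeter of inner parallel bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Larson's inequality
\[
|\partial\Omega_t|\geq\Bigl(1-\frac tr\Bigr)_+^{n-1}|\partial\Omega|
\]
for the inner parallel sets of a convex body $\Omega$ of inradius $r$, including the characterization of equality. In polar coordinates about the centre of a largest inscribed ball, the inequality already holds between the two area elements. This is seen by testing three points of $\Omega$ against two supporting hyperplanes, and the same test identifies the extremal bodies. The proof uses no monotonicity of the perimeter, no mixed volumes and no theory of tangential bodies.
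\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a convex body and let $B$ be the closed unit ball. The \emph{inner parallel set} of $\Omega$ at distance $t\geq0$ is
\[
\Omega_t=\{y\in\Omega:\dist(y,\Omega^c)\geq t\}=\{y\in\R^n:y+tB\subseteq\Omega\}.
\]
Lower bounds for its perimeter are used in spectral theory. Van den Berg~\cite{vandenBerg} proved such a bound under a curvature assumption, and Geisinger, Laptev and Weidl~\cite{GLW} conjectured a planar bound involving only the width. Larson improved the former and settled the latter by means of the following theorem. The form body is defined in Section~\ref{sec:prel}.

\begin{theorem}[Larson {\cite[Theorem~1.2]{Larson}}]\label{thm:main}
If $\Omega\subset\R^n$ is a convex body of inradius $r$, then
\begin{equation}\label{eq:main}
|\partial\Omega_t|\geq\Bigl(1-\frac tr\Bigr)_+^{n-1}|\partial\Omega|\qquad\text{for all }t\geq0.
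\end{equation}
If equality holds for one $t\in(0,r)$, then $\Omega$ is homothetic to its form body. Conversely, if $\Omega$ is homothetic to its form body, then equality holds for every $t\geq0$.
\end{theorem}

We know of three earlier approaches. Larson constructs the largest convex body with a prescribed inner parallel set and then uses that the perimeter of convex bodies is monotone under inclusion. Crasta~\cite{Crasta} starts from the concavity of $t\mapsto|\partial\Omega_t|^{1/(n-1)}$, which comes from the Brunn--Minkowski theorem for mixed volumes. He also treats anisotropic perimeters, and notes that the Euclidean result is contained in earlier work of his.

The shortest of the three is due to Hern\'andez Cifre and Saor\'in G\'omez~\cite[Section~5]{HCSG}. They obtain~\eqref{eq:main} by applying the monotonicity of the perimeter to Sangwine-Yager's inclusion~\cite[Lemma~2.9]{SY}
\begin{equation}\label{eq:SY}
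(1-t/r)\Omega\subseteq\Omega_t\qquad(rB\subseteq\Omega,\ 0\leq t\leq r).
\end{equation}
To reach the full theorem along this route one adds three results. Strict monotonicity of the perimeter turns equality in~\eqref{eq:main} into equality in~\eqref{eq:SY}. The bodies homothetic to one of their proper inner parallel bodies are the tangential bodies of balls~\cite[Lemma~3.1.14]{Schneider}. These in turn are the bodies homothetic to their form body, by~\cite[Theorem~2.2.10]{Schneider}; see~\cite[Section~2]{Crasta}.

Here the inclusion, the monotonicity and these three results are all replaced by one chain of elementary inequalities, \eqref{eq:chain} below. Apart from the existence of supporting hyperplanes, we need only the formula for surface area in polar coordinates. The simplification concerns the complete theorem and what its proof depends on. If monotonicity is taken for granted and only~\eqref{eq:main} is wanted, the argument of~\cite{HCSG} takes two lines, and we do not claim to shorten those.

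The observation that appears to be new is that~\eqref{eq:main} holds separately in each direction. The tools are familiar. The first two inequalities of the chain imply~\eqref{eq:SY} and amount to a proof of it. Touching balls and the description of $\Omega_t$ by shifted half-spaces are standard in this subject; compare \cite[Section~3.1]{Schneider}, \cite{Larson} and \cite[Section~4]{RSG}. Drach and Tatarko~\cite[Section~3.1]{DT} compute surface area in polar coordinates about the centre of the inscribed ball in their work on a reverse isoperimetric problem.

\subsection{Notation and preliminaries}\label{sec:prel}

A \emph{convex body} $K$ is a compact convex set with nonempty interior. Its \emph{inradius} is the largest radius of a ball contained in it, and $|\partial K|$ is the $(n-1)$-dimensional measure of its boundary. We write $s_+=\max\{s,0\}$.

A \emph{normal} of $K$ at $x\in\partial K$ is a unit vector $u$ such that $\ip{z-x}{u}\leq0$ for all $z\in K$. Every boundary point has a normal, and it is \emph{regular} if it has only one. With $\U(K)$ denoting the set of normals at regular points, the \emph{form body} of $K$ is
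\[
K_*=\{z\in\R^n:\ip zu\leq1\text{ for all }u\in\U(K)\}.
\]
It does not change when $K$ is translated.

Suppose that $0$ is an interior point of $K$. For $\theta\in\Sph$ define $\rho(\theta)>0$ by $\rho(\theta)\theta\in\partial K$, and let $\nu(\theta)$ be any normal at this point. The \emph{radial function} $\rho$ is Lipschitz, and surface area in polar coordinates is given by
\begin{equation}\label{eq:polar}
|\partial K|=\int_{\Sph}\frac{\rho(\theta)^{n-1}}{\ip{\theta}{\nu(\theta)}}\,d\theta.
\end{equation}
This is the usual integral of the Jacobian of the Lipschitz parametrization $\theta\mapsto\rho(\theta)\theta$ (see~\cite[Chapter~3]{EG}). Indeed, at almost every $\theta$ the differential exists and sends $e\in\theta^\perp$ to $\rho e+(\partial_e\rho)\theta$. These vectors are orthogonal to every normal at the point, so the choice of $\nu$ is immaterial. The orthogonal projection from $\nu^\perp$ to $\theta^\perp$ sends them to $\rho e$ and multiplies area by $\ip\theta\nu>0$. The Jacobian is therefore $\rho^{n-1}/\ip\theta\nu$.

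\section{Proof of the main result}

We follow a ray from the centre of a largest inscribed ball. It reaches $\partial\Omega_t$ after at least the fraction $1-t/r$ of its way to $\partial\Omega$, and it crosses $\partial\Omega_t$ at least as obliquely as it crosses $\partial\Omega$. The first fact controls the numerator in~\eqref{eq:polar} and the second controls the denominator. Both are contained in the next lemma, which is illustrated in Figure~\ref{fig:ray}.

\begin{lemma}\label{lem:ray}
Let $\Omega$ be a convex body with $rB\subseteq\Omega$, and let $0<t<r$. Let the ray from $0$ in the direction $\theta\in\Sph$ meet $\partial\Omega$ at $x=a\theta$ and $\partial\Omega_t$ at $y=b\theta$, and let $u$ be a normal of $\Omega$ at $x$. Then $\Omega_t$ has a normal $v\in\U(\Omega)$ at $y$ such that
\begin{equation}\label{eq:support}
\ip{z-y}{v}\leq t\qquad\text{for all }z\in\Omega,
\end{equation}
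and
\begin{equation}\label{eq:chain}
\frac{r-t}{b}\;\leq\;\ip\theta v\;\leq\;\frac{t}{a-b}\;\leq\;\ip\theta u.
\end{equation}
\end{lemma}

\begin{proof}
The compact convex set $\Omega_t$ contains $(r-t)B$ and lies in the interior of $\Omega$, so $0<b<a$. Since $y\in\partial\Omega_t$, the ball $y+tB\subseteq\Omega$ touches $\partial\Omega$ at some point $y+tv$, $|v|=1$. Any normal of $\Omega$ there is also a normal of the ball, so it equals $v$. This gives $v\in\U(\Omega)$ and~\eqref{eq:support}. Taking $z=w+tv$ with $w\in\Omega_t$ shows that $v$ is a normal of $\Omega_t$ at $y$.

The first two inequalities in~\eqref{eq:chain} are~\eqref{eq:support} for $z=rv$ and for $z=x$. The third says that $\ip{y+tu-x}{u}\leq0$, which holds because $y+tu\in\Omega$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[thick] (-4.5,-2) rectangle (4.5,2);
\draw[thick,dashed] (-3.5,-1) rectangle (3.5,1);
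\draw[dotted] (0,0) circle (2);
\draw[dotted] (3,1) circle (1);
\draw (0,0)--(4.5,1.5);
\draw[->] (3,1)--(3,1.7) node[left] {$v$};
\draw[->] (4.5,1.5)--(5.2,1.5) node[right] {$u$};
\fill (0,0) circle (1.5pt) node[below] {$0$};
\fill (3,1) circle (1.5pt) node[below] {$y$};
\fill (4.5,1.5) circle (1.5pt) node[above right] {$x$};
\fill (0,2) circle (1.5pt) node[above] {$rv$};
\fill (4,1) circle (1.5pt);
\draw[very thin] (4,1)--(4.8,0.5) node[right] {$y+tu$};
\node at (-4,1.5) {$\Omega$};
\node at (-2.8,0) {$\Omega_t$};
\end{tikzpicture}
\caption{Each of the points $rv$, $x$ and $y+tu$ of $\Omega$ gives one inequality in~\eqref{eq:chain}.}
\label{fig:ray}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is trivial for $t=0$ and for $t\geq r$. Let $0<t<r$, put $\lambda=1-t/r$, and translate $\Omega$ so that $rB\subseteq\Omega$. For each $\theta$ take $a,b,u,v$ as in Lemma~\ref{lem:ray}. Comparing the first and third members of~\eqref{eq:chain} gives $b\geq\lambda a$, and comparing the second and fourth gives $0<\ip\theta v\leq\ip\theta u$. Hence, by~\eqref{eq:polar},
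\begin{equation}\label{eq:integrate}
|\partial\Omega_t|=\int_{\Sph}\frac{b^{n-1}}{\ip\theta v}\,d\theta
\geq\int_{\Sph}\frac{(\lambda a)^{n-1}}{\ip\theta u}\,d\theta=\lambda^{n-1}|\partial\Omega|.
\end{equation}

Suppose that equality holds. Then $b=\lambda a$ for almost every $\theta$, and so for every $\theta$ by continuity. The first and third members of~\eqref{eq:chain} now both equal $r/a$. Thus $\ip xv=r$ and $\ip yv=r-t$, and~\eqref{eq:support} reads $\ip zv\leq r$ for $z\in\Omega$. In other words,
\[
\text{at every $x\in\partial\Omega$ there is a normal $v\in\U(\Omega)$ with $\ip xv=r$.}
\]
At a regular point this is the only normal, so $\Omega\subseteq r\Omega_*$. A point outside $\Omega$ has the form $sx$ with $x\in\partial\Omega$ and $s>1$, and it lies outside $r\Omega_*$ because $\ip{sx}{v}>r$. Therefore $\Omega=r\Omega_*$.

Conversely, suppose that after a translation $\Omega=c\,\Omega_*$ for some $c>0$. Then $y+tB\subseteq\Omega$ exactly when $\ip yu\leq c-t$ for all $u\in\U(\Omega)$, so
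\[
\Omega_t=(1-t/c)\Omega\qquad\text{for }0\leq t<c.
\]
These sets shrink to $\Omega_c=\{0\}$. Hence $\Omega$ contains a ball of radius $c$ and no larger ball, that is, $c=r$. Equality in~\eqref{eq:main} follows by scaling for $t<r$. For $t\geq r$ the set $\Omega_t$ has at most one point, and both sides vanish.
\end{proof}

\begin{remark}
Since~\eqref{eq:integrate} compares the integrands, the proof gives more than~\eqref{eq:main}. For $0<t<r$ and every Borel cone $C$ with vertex at the centre of a largest inscribed ball,
\[
|\partial\Omega_t\cap C|\geq\Bigl(1-\frac tr\Bigr)^{n-1}|\partial\Omega\cap C|.
\]
The inclusion~\eqref{eq:SY} alone does not give this, because the monotonicity of the perimeter fails within cones. For instance, near a diagonal direction the integrand in~\eqref{eq:polar} is close to $2$ for the square $[-1,1]^2$, while it equals $\sqrt2$ for the circumscribed disc.
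\end{remark}

\end{document}
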